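\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27truemm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\BQ}{\mathbf{Q}}
\newcommand{\BZ}{\mathbf{Z}}
\newcommand{\BF}{\mathbf{F}}
\newcommand{\dvr}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\td}{\tilde{d}}
\newcommand{\hO}{\widehat{\Omega}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\fil}{fil}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dt}{dt}
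\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\cform}{char}

\begin{document}
\title{Non-logarithmic ramification filtrations and Witt vectors in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a complete discrete valuation field of mixed characteristic with arbitrary residue field $F$. We show that Abbes-Saito's non-logarithmic filtration on the characters of $G_K$ is Matsuda's filtration by Witt vectors over $F((u))$, renumbered by an explicit function. The characteristic form is computed in the same way.

This follows from a comparison of the ramification groups of the full Galois groups of $K$ and of a field of norms. We also show that $G_K$, with its whole filtration, is a quotient of the Galois group of a complete discrete valuation field of characteristic $p$.
\end{abstract}

\section*{Introduction}

Throughout, $K$ denotes a complete discrete valuation field whose residue field $F$ has characteristic $p>0$ and may be imperfect. Abbes and Saito (\cite{as1}) endowed its absolute Galois group $G_K$ with a non-logarithmic ramification filtration $\{G_K^r\}_{r\in\BQ_{>0}}$, defined by rigid geometry. When $K$ has characteristic $p$, the characters of $G_K$ of $p$-power order are given by Witt vectors. Matsuda (\cite{ma}), following Brylinski and Kato (\cite{br}, \cite{ka}), used the poles of these vectors to define a filtration $\{\fil'_mH^1(K,\BQ/\BZ)\}_{m\ge1}$. Yatagawa (\cite[Theorem 0.1]{ya}), completing work of Abbes and Saito (\cite{as2}), proved that the two filtrations are dual to each other. Another proof is given in \cite{sa2}.

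In this paper we remove the hypothesis on the characteristic. Suppose that $K$ has characteristic $0$, put $e=\ord_K(p)$, and fix a power $q\ge p^2$ of $p$. Let $(x_i)_{i\in I}$ consist of a uniformizer and of lifts of a $p$-basis of $F$. We adjoin to $K$ elements $x_{i,n}$ such that
\[
x_{i,0}=x_i,\qquad x_{i,n+1}^q+px_{i,n+1}=x_{i,n}.
\]
The field of norms of this tower is $K^\flat=F((u))$. Thus $G_{K^\flat}$ is a closed subgroup of $G_K$, and a character $\chi$ of $G_K$ restricts to a character $\chi^\flat$ of $G_{K^\flat}$. We put
\[
\psi(r)=\max_{k\in\BZ_{\ge0}}q^k(r-ke).
\]
If $K$ has characteristic $p$, we put $K^\flat=K$ and $\psi(r)=r$. The following theorem is proved in Section \ref{seccomp}.

\begin{thm}\label{mainthm}
If $K$ has characteristic $0$, choose $q$ so that $q-1$ does not divide $e$. Let $\chi\in H^1(K,\BQ/\BZ)$, let $r\ge1$ be rational, and let $m$ be the integer part of $r$. Then the conditions below are equivalent:
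\begin{enumerate}
\item $\chi^\flat\in\fil'_{\psi(m)}H^1(K^\flat,\BQ/\BZ)$.
\item $\chi(G_K^{m+})=0$.
\item $\chi(G_K^{r+})=0$.
\end{enumerate}
\end{thm}

In characteristic $p$ this is Yatagawa's theorem, which we use. In characteristic $0$ there is no restriction on $p$, $e$, $m$ or $[F:F^p]$, and $K$ need not contain roots of unity. A Witt vector representing $\chi^\flat$ also computes the characteristic form and the Swan conductor of $\chi$ (Theorem \ref{thmchar} and Corollary \ref{corlog}).

The comparison behind Theorem \ref{mainthm} holds before abelianization. We put
\[
\Sigma=\{ke+qe/(q-1)\mid k\in\BZ_{\ge0}\}.
\]

\begin{thm}\label{thmnorm}
Assume that $K$ has characteristic $0$.
\begin{enumerate}
\item We have $G_{K^\flat}^{\psi(r)}=G_{K^\flat}\cap G_K^r$ for every $r\in\BQ_{>0}$.
\item Let $G$ be a finite quotient of $G_K$ with no ramification break in $\Sigma$. This condition holds if $q-1$ does not divide $e\cdot\#G$. Then $G_{K^\flat}\to G$ is surjective and maps $G_{K^\flat}^{\psi(r)}$ onto $G^r$ for every $r\in\BQ_{>0}$.
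\end{enumerate}
\end{thm}

Some condition is needed in (ii), since $G_{K^\flat}\ne G_K$. It disappears if the residue field is enlarged.

\begin{thm}\label{thmsurj}
Assume that $K$ has characteristic $0$, and put $F'=F(v^{1/p^\infty})$ for an indeterminate $v$. There is a continuous surjection $G_{F'((u))}\to G_K$ that maps $G_{F'((u))}^{\psi(r)}$ onto $G_K^r$ for every $r\in\BQ_{>0}$.
\end{thm}

For perfect $F$, Theorem \ref{thmnorm} belongs to the theory of Fontaine and Wintenberger (\cite[\S3.3]{wi}). For imperfect $F$, the closest results are those of Hattori (\cite{ha}). Extending a theorem of Deligne (\cite{de}) by means of perfectoid spaces, he obtained $G_K/G_K^r\simeq G_{F((u))}/G_{F((u))}^r$ for $r\le e$. This transports the description by Witt vectors to characters of total dimension less than $e$. He and Ohkubo (\cite{oh}) also compared ramification over Scholl's higher fields of norms (\cite{sl}) with ramification over the high layers of the tower. Our comparison is with the base field $K$, and it holds at every level.

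In another direction, Kato and Saito (\cite{ks}) identified the logarithmic filtration on characters in mixed characteristic with the one that Kato defined by cup products. Ooe (\cite{oo}) compared the characteristic form with the refined Swan conductor; see \cite{ch} for classes of higher degree. These results do not describe the filtration by Witt vectors.

Our method is to move the point $\mathrm{Spec}\,K$ slightly, allowing the untilt of the perfectoid field in which it takes values to move as well. We show that $G_K^r$ is generated by the monodromy of the deformations that are trivial modulo $\fm^r$. The tower above matches these with the deformations of $K^\flat$ that are trivial modulo $\fm^{\psi(r)}$. The polynomial $X^q+pX$ is chosen because it contracts the direction of the uniformizer and the residual directions at the same rate, and because its breaks are not integers for large $q$.

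Several ingredients are borrowed. The closeness of untilts is that of Fargues and Fontaine (\cite{ff}), and testing ramification by congruences goes back to \cite{de} and \cite{fo}. Towers of iterates of a Frobenius lift are studied in \cite{cd}. Xiao (\cite{xi}) varies the coordinates of $\dvr_K$ through a presentation over a Cohen ring, and generic deformations appear in \cite{bo} and \cite{sa1}. We rely essentially on Saito's description of the graded quotients (\cite{sa1}).

Section \ref{secnorm} constructs the field of norms and recalls Matsuda's filtration. Section \ref{secas} recalls Abbes-Saito's theory and computes the monodromy of a deformation from its tangent vector. Section \ref{seccomp} contains the proofs of the three theorems.

\tableofcontents

\section{Fields of norms and Matsuda's filtration}\label{secnorm}

\subsection{Perfectoid fields}

A \emph{valued field} is a field $P$ of residue characteristic $p$ that is complete for a non-trivial real valuation $\ord$. Embeddings of valued fields preserve $\ord$. The valuations of $K$ and $K^\flat$ have value group $\BZ$. We put $\fm^r=\{\ord\ge r\}$, $\fm^{r+}=\{\ord>r\}$ and $\gr^rP=\fm^r/\fm^{r+}$. The graded ring $\gr P=\bigoplus_r\gr^rP$ is a domain of characteristic $p$.

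Let $\Omega$ be a perfect valued field of characteristic $p$ with residue field $\kappa$. We put $W_\Omega=W(\dvr_\Omega)$ and write $w\mapsto\bar w$ for the surjection $W_\Omega\to W(\kappa)$. An element $\xi\in W_\Omega$ is \emph{primitive} if $\bar\xi$ generates $pW(\kappa)$. We use the following form of the tilting equivalence (\cite[\S3]{sz}, \cite[\S3.5]{kl}).

For primitive $\xi$, the ring $W_\Omega/(\xi)$ is the valuation ring of a perfectoid field $\Omega_\xi$ with tilt $\Omega$ and residue field $\kappa$. For $\xi=p$ we get $\Omega$ itself. Let $\theta_\xi\colon W_\Omega\to\dvr_{\Omega_\xi}$ be the projection and put $y^\sharp=\theta_\xi([y])$. The valuation is normalized by $\ord y^\sharp=\ord y$. The map $\sharp$ induces ring isomorphisms
\[
\dvr_\Omega/\fm^{\ord p}\simeq\dvr_{\Omega_\xi}/p,\qquad
\dvr_\Omega\simeq\varprojlim_{x\mapsto x^q}\dvr_{\Omega_\xi}/p,\qquad
\gr\Omega\simeq\gr\Omega_\xi,
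\]
where $\ord p$ is taken in $\Omega_\xi$. We treat the last one as an identification.

If $\hO$ is a completed algebraic closure of $\Omega$, then $\hO_\xi$ is a completed algebraic closure of $\Omega_\xi$, and the action of $G_\Omega$ on it identifies $G_\Omega$ with $G_{\Omega_\xi}$. Every perfectoid field is of the form $\Omega_\xi$. Every embedding of perfectoid fields is induced by a unique embedding of the tilts.

\subsection{The polynomial $X^q+pX$}\label{sspoly}

We fix an integer $e\ge1$ and put $f(X)=X^q+pX$. For $n\ge1$,
\begin{equation}\label{eqcontr}
a\equiv b\bmod p^n\quad\text{implies}\quad f(a)\equiv f(b)\bmod p^{n+1}.
\end{equation}
Let $y$ be an element of a perfect $\BF_p$-algebra $O$, and let $\varphi$ be the automorphism of $W(O)$ induced by the $q$-th power map. By (\ref{eqcontr}), the map $\varphi^{-1}\circ f$ has a unique fixed point $\{y\}$ among the lifts of $y$ to $W(O)$. This lift is functorial in $O$, and
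\begin{equation}\label{eqbrace}
\{y^q\}=f(\{y\}),\qquad\{0\}=0,\qquad\{y\}\equiv[y]+p[y^{1/q}]\bmod p^2.
\end{equation}

For $r\in\BQ_{>0}$, let $k=k(r)$ be the least integer $k\ge0$ with $r-ke\le qe/(q-1)$. Equality holds here exactly when $r\in\Sigma$. We have $\psi(r)=q^k(r-ke)$. Hence $\psi$ is an increasing bijection of $\BQ_{>0}$ that sends integers to integers and is the identity for $r\le1$.

Let $\Omega$ and $\xi$ be as above, with $\ord p=e$ in $\Omega_\xi$. Let $\bp\in\gr^e\Omega_\xi$ be the class of $p$. We define $D_r\colon\gr^{\psi(r)}\Omega\to\gr^r\Omega_\xi$ by
\[
D_r(t)=
\begin{cases}
\bp^kt^{1/q^k}&(r\notin\Sigma),\\
\bp^kt^{1/q^k}+\bp^{k+1}t^{1/q^{k+1}}&(r\in\Sigma).
\end{cases}
\]

\begin{lem}\label{lemiter}
For $y\in\dvr_\Omega$ and $n\ge0$, put $y^{(n)}=\theta_\xi(\{y^{1/q^n}\})$.
\begin{enumerate}
\item The map $y\mapsto(y^{(n)})_n$ is a bijection from $\dvr_\Omega$ to the set of sequences $(z_n)$ in $\dvr_{\Omega_\xi}$ with $f(z_{n+1})=z_n$.
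\item If $t\in\fm^{\psi(r)}$, then $(y+t)^{(0)}-y^{(0)}$ lies in $\fm^r$, and its class in $\gr^r\Omega_\xi$ is $D_r(t)$.
\item Assume that $\Omega$ is algebraically closed. If $z\equiv y^{(0)}\bmod\fm^r$, then $z=(y+t)^{(0)}$ for some $t\in\fm^{\psi(r)}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $f(y^{(n+1)})=y^{(n)}$ and $y^{(n)}\equiv(y^{1/q^n})^\sharp\bmod p$. Given $(z_n)$, there is therefore a unique $y$ with $y^{(n)}\equiv z_n\bmod p$ for all $n$. Repeated use of (\ref{eqcontr}) turns these congruences into equalities.

(ii) Put $r_0=r$ and $r_{n+1}=\max(r_n/q,r_n-e)$, so that $r_n=\min(qr_{n+1},e+r_{n+1})$. Then $r_n=r-ne$ for $n\le k$ and $r_n=\psi(r)/q^n$ for $n\ge k$. Put $\varepsilon_n=(y+t)^{(n)}-y^{(n)}$. If $n>k$ is so large that $r_n<e$, then $\varepsilon_n$ lies in $\fm^{r_n}$ and has class $t^{1/q^n}$, because $\varepsilon_n\equiv(t^{1/q^n})^\sharp\bmod p$.

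Since $p^2$ divides $q$, we have
\begin{equation}\label{eqtaylor}
f(Y+X)-f(Y)\equiv X^q+pX\mod(p^2X,pX^2).
\end{equation}
By descending induction, $\varepsilon_n\in\fm^{r_n}$ and $\varepsilon_n\equiv\varepsilon_{n+1}^q+p\varepsilon_{n+1}\bmod\fm^{r_n+}$. Only the first term contributes if $n>k$, or if $n=k$ and $r\notin\Sigma$. Only the second contributes if $n<k$. Both contribute if $n=k$ and $r\in\Sigma$. This gives the formula.

(iii) We construct a sequence $(z_n)$ as in (i) with $z_0=z$ and $z_n\equiv y^{(n)}\bmod\fm^{r_n}$. The polynomial $f(y^{(n+1)}+X)-z_n$ is monic of degree $q$. Its constant term has order at least $r_n$, and its linear coefficient has order $e$ by (\ref{eqtaylor}). By its Newton polygon, it has a root of order at least $r_{n+1}$, which defines $z_{n+1}$. By (i), we have $z_n=(y+t)^{(n)}$ for some $t$. Taking $n\ge k$ with $r_n<e$, we get $\ord t\ge q^nr_n=\psi(r)$.
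\end{proof}

\subsection{The field of norms}\label{ssnorm}

Assume that $K$ has characteristic $0$. We index the family $(x_i)_{i\in I}$ so that $x_0$ is the uniformizer. Let $\Lambda\subset\dvr_K$ be a Cohen ring of $F$ containing the $x_i$ for $i\ne0$. We put $\fS=\Lambda[[u]]$, $u_0=u$, and $u_i=x_i\in\Lambda$ for $i\ne0$. The surjection $\pr\colon\fS\to\dvr_K$ of $\Lambda$-algebras with $\pr(u)=x_0$ has kernel generated by an Eisenstein polynomial $E$ of degree $e$. We have $\fS/p=F[[u]]=\dvr_{K^\flat}$, and we write $u_i$ also for the image in this ring.

\begin{lem}\label{lemlift}
\begin{enumerate}
\item Let $B$ be a ring that is complete and separated for an ideal $J$ containing $p$. A homomorphism $\Lambda\to B/J$ has a unique lift $\Lambda\to B$ with prescribed lifts of the images of the $u_i$, $i\ne0$.
\item Let $P$ be a valued field containing an element of order $1$, with $p\in\fm^1$. Let $h\colon\fS\to\dvr_P$ be a local homomorphism, let $r\ge1$, and let $y_i\equiv h(u_i)\bmod\fm^r$ for $i\in I$. There is a unique homomorphism $h'\equiv h\bmod\fm^1$ with $h'(u_i)=y_i$ for all $i$. It satisfies $h'\equiv h\bmod\fm^r$.
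\end{enumerate}
\end{lem}

\begin{proof}
Assertion (i) is the standard fact that $\Lambda/p^n$ is formally \'etale over the polynomial ring over $\BZ/p^n$ on lifts of a $p$-basis. A local homomorphism on $\fS$ is continuous, so it is determined by its restriction to $\Lambda$ and the image of $u$. Hence (ii) follows from (i) applied to $\dvr_P$ and to $\dvr_P/\fm^r$, with $J$ the image of $\fm^1$.
\end{proof}

Let $\Omega_0$ be the completed perfection of $K^\flat$. The ring $W_{\Omega_0}$ is $(p,[u])$-adically complete. So Lemma \ref{lemlift} (i) gives a homomorphism
\[
\iota\colon\fS\to W_{\Omega_0},\qquad\iota(u_i)=\{u_i\},
\]
lifting the inclusion of $F[[u]]$. Since $\{0\}=0$, the element $\xi=\iota(E)$ is primitive. It reduces to $u^e$ modulo $p$. Hence $K_\infty=(\Omega_0)_\xi$ is a perfectoid field with $\ord p=e$. We embed $K$ in $K_\infty$ by the rule $\theta_\xi\circ\iota=\pr$.

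The elements $x_{i,n}=u_i^{(n)}$ satisfy the equations of the introduction. Together with $\dvr_K$ they generate $\dvr_{K_\infty}/p=\dvr_{\Omega_0}/u^e$. So $K_\infty$ is the completion of the algebraic extension $K(x_{i,n};\,i\in I,\,n\ge0)$. Let $C^\flat$ be a completed algebraic closure of $K^\flat$. Then $C=(C^\flat)_\xi$ is a completed algebraic closure of $K$, and
\[
H=G_{K^\flat}=G_{K_\infty}
\]
is a closed subgroup of $G_K$. The group $G_K$ acts continuously on the tilt $C^\flat$ of $C$, extending the action of $H$.

Recall that $G_K^r$ is the inertia group for $0<r\le1$ and that $G_K^{1+}$ is the wild inertia group (\cite[Proposition 3.7]{as1}). The residue field of $K_\infty$ is the perfection of $F$, and its value group is $\BZ[1/p]$. Therefore
\begin{equation}\label{eqtame}
H^1=H\cap G_K^1,\qquad H/H^{1+}\simeq G_K/G_K^{1+}.
\end{equation}

\subsection{Matsuda's filtration}

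We follow the numbering of \cite[\S1]{ya}. Let $\delta_s\colon W_s(K^\flat)\to H^1(K^\flat,\BQ/\BZ)$ be the Artin-Schreier-Witt map and $V$ the Verschiebung. For integers $n\ge0$ and $m\ge1$, put $s'=\min(\ord_pm,s)$ and
\begin{align*}
\fil_nW_s(K^\flat)&=\{(a_{s-1},\dots,a_0)\mid p^l\ord a_l\ge-n\text{ for all }l\},\\
\fil'_mW_s(K^\flat)&=\fil_{m-1}W_s(K^\flat)+V^{s-s'}\fil_mW_{s'}(K^\flat).
\end{align*}
Matsuda's subgroup $\fil'_mH^1(K^\flat,\BQ/\BZ)$ is the sum of the prime-to-$p$ part and of the groups $\delta_s(\fil'_mW_s(K^\flat))$ for all $s$. Brylinski-Kato's subgroup $\fil_nH^1(K^\flat,\BQ/\BZ)$ is defined in the same way from $\fil_n$.

\section{Abbes-Saito's ramification theory and untilts}\label{secas}

In Subsections \ref{ssas} and \ref{ssdef}, the field $K$ has either characteristic, so the results apply to $K^\flat$ as well. We write $C=(C^\flat)_\xi$ for a completed algebraic closure of $K$, and $\bar F$ for its residue field. In characteristic $p$ we have $C^\flat=C$ and $\xi=p$.

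\subsection{Ramification groups and characteristic forms}\label{ssas}

For a ring $A$ with a homomorphism $a\mapsto\bar a$ to a perfect field $\kappa$ of characteristic $p$, let $T^*(A,\kappa)=H_1(L_{\kappa/A})$ be the first homology of the cotangent complex. We recall some facts from \cite[\S1.1]{sa1}; see also \cite[\S2.1]{oo}. Every $a\in A$ defines an element $\td a\in T^*(A,\kappa)$. This construction is functorial and satisfies the Leibniz rule. If $A$ is local with residue field $\kappa$ and with maximal ideal $M$ of square zero, then
\begin{equation}\label{eqsqzero}
T^*(A,\kappa)=M,\qquad\td a=a-[\bar a],
\end{equation}
where $[\bar a]\in A$ is the Teichm\"uller lift. If $(x_i)$ consists of a uniformizer and lifts of a $p$-basis, then the $\td x_i$ form a basis of $T_K^*=T^*(\dvr_K,\bar F)$. In characteristic $p$ we have $T_K^*=\Omega^1_{\dvr_K}\otimes\bar F$ and $\td=d$.

Let $L\subset C$ be a finite Galois extension of $K$ with group $G$. Choose a finite $G$-stable set $Z$ of generators of $\dvr_L$ over $\dvr_K$. Put $A=\dvr_K[X_z;\,z\in Z]$, and let $\fa$ be the kernel of $A\to\dvr_L$. For $r\in\BQ_{>0}$, let $X^r$ be the affinoid subdomain of the unit polydisc defined by $\ord g\ge r$ for all $g\in\fa$. An embedding $\lambda$ of $L$ over $K$ gives a point $(\lambda(z))_z$ of $X^r$. The group $G$ acts on $X^r$ on the right by permuting the coordinates, compatibly with $\lambda\mapsto\lambda\sigma$.

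By the definition of the ramification groups (\cite[\S3]{as1}), the map
\begin{equation}\label{eqpizero}
\Hom_K(L,C)\to\pi_0(X_C^r)
\end{equation}
is surjective and its fibers are the $G^r$-orbits. The group $G^r$ is the image of $G_K^r$. The filtration of $G$ is left continuous, and its \emph{breaks}, the numbers $r$ with $G^r\ne G^{r+}$, are rational.

Let $\bar X^r$ be the reduction of the affinoid $X_C^r$. It is a reduced $\bar F$-scheme with $\pi_0(\bar X^r)=\pi_0(X_C^r)$. Let $\bar X^{r\circ}$ be the component given by the inclusion $L\subset C$. An element of $A$ defines a constant function on $\bar X^{r\circ}$, namely its image under $A\to\dvr_L\to\bar F$. For $g\in\fa$ and $c\in\gr^{-r}C$, the product $cg$ is a function on $\bar X^r$.

\begin{thm}[Saito]\label{thmsaito}
\begin{enumerate}
\item Let $r>1$ and assume $G^{r+}=1$. Then $G^r$ is an $\BF_p$-vector space, and the characteristic form is an injection
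\[
\cform\colon\Hom(G^r,\BF_p)\to\gr^{-r}C\otimes_{\bar F}T_K^*.
\]
For each $\chi$ there are a function $\zeta$ on $\bar X^{r\circ}$ and finitely many $g_l\in\fa$ and $c_l\in\gr^{-r}C$ such that
\[
\zeta^p-\zeta=\sum_lc_lg_l,\qquad\zeta(x\sigma)=\zeta(x)+\chi(\sigma)\quad(\sigma\in G^r),
\]
and such that $\cform(\chi)$ maps to $\sum_lc_l\td g_l$ in $\gr^{-r}C\otimes T^*(A,\bar F)$.
\item Every break of $G$ lies in $(\#G)^{-1}\BZ$, and in $\BZ$ if $G$ is abelian.
\item Let $K'/K$ be an extension of complete discrete valuation fields with ramification index $1$ and separable residue extension. For $r>1$ we have $\Gal(LK'/K')^r=G^r$, and the characteristic forms are compatible with $T_K^*\to T_{K'}^*$.
\end{enumerate}
\end{thm}

Assertion (i) spells out the construction in \cite[\S3.1 and Theorem 4.3.3]{sa1}, which is recalled in \cite[\S2.2]{oo}. There $\bar X^r$ is the geometric closed fiber of a normalized dilatation. The component $\bar X^{r\circ}$ maps to an additive $G^r$-torsor over the vector space dual to
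\[
\gr^{-r}C\otimes\mathrm{Tor}_1^{\dvr_L}(\Omega^1_{\dvr_L/\dvr_K},\bar F)\subset\gr^{-r}C\otimes_A\fa.
\]
The push-out of this torsor by $\chi$ is the Artin-Schreier covering of a linear form $\sum c_lg_l$. Other conventions change $\cform$ by a universal sign, which affects none of our theorems.

For (iii), see \cite[\S2]{sa2}. It is shown there too that, for $r>1$, the groups $G^r$ are unchanged by a suitable extension of $K$ with perfect residue field. So (ii) follows from the classical theory; see also \cite[Theorem 3.1]{sa2}.

\subsection{Deformations and their monodromy}\label{ssdef}

Let $r>1$ be rational. Let $\Omega\supset C^\flat$ be a perfect valued field with residue field $\kappa$, and let $\xi'\in W_\Omega$ be primitive. We put $\theta=\theta_\xi$ and $\theta'=\theta_{\xi'}$. Note that $\Omega_\xi$ contains $C$.

We say that ring homomorphisms $h\colon A\to\dvr_{\Omega_\xi}$ and $h'\colon A\to\dvr_{\Omega_{\xi'}}$ are \emph{$r$-close} if
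\[
\theta'(w)=h'(a)\quad\text{implies}\quad\theta(w)\equiv h(a)\bmod\fm^r
\]
for $a\in A$ and $w\in W_\Omega$. This forces $\theta(\xi')\in\fm^r$. Conversely, if $\theta(\xi')\in\fm^r$, it suffices to check the condition for generators $a$ of the ring $A$ and for one $w$ each. In particular, the condition is preserved when $\Omega$ is enlarged.

\begin{lem}\label{lemtangent}
Let $h$ and $h'$ be $r$-close, and let $A\to\kappa$ be induced by $h$. There is a $\kappa$-linear map $\tau\colon T^*(A,\kappa)\to\gr^r\Omega_\xi$ such that
\begin{equation}\label{eqtau}
\tau(\td a-b\,\td p)=\theta(w)-h(a)
\end{equation}
whenever $\theta'(w)=h'(a)$ and $\bar w\equiv[\bar a]+p[b]\bmod p^2$.
\end{lem}

\begin{proof}
Put $M=\gr^r\Omega_\xi$, a $W(\kappa)$-module through $\kappa$. Let $W(\kappa)\oplus M$ be the trivial square-zero extension, and let $\tilde A$ be the ring of pairs $(a,w)$ with $h'(a)=\theta'(w)$. Then
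\[
\tilde A\to W(\kappa)\oplus M,\qquad(a,w)\mapsto(\bar w,\theta(w)-h(a))
\]
is a ring homomorphism. Let $B$ be the quotient of $W(\kappa)\oplus M$ by the ideal generated by $(\bar\xi',\theta(\xi'))$. This ideal meets $M$ trivially and projects onto $pW(\kappa)$, because $\bar\xi'$ is $p$ times a unit. So $B$ is a square-zero extension of $\kappa$ by $M$.

Since $A=\tilde A/(0,\xi')$, we obtain a homomorphism $A\to B$. Let $\tau$ be the induced map $T^*(A,\kappa)\to T^*(B,\kappa)=M$. As $p^2=0$ in $B$, the image of $a$ in $B$ is $[\bar a]+p[b]+(\theta(w)-h(a))$. Now (\ref{eqtau}) follows from (\ref{eqsqzero}).
\end{proof}

\begin{defn}
An \emph{$r$-deformation} of $K$ is a triple $(\Omega,\xi',\eta)$, where $\eta\colon K\to\Omega_{\xi'}$ is an embedding such that the inclusion $\dvr_K\to\dvr_{\Omega_\xi}$ and $\eta|_{\dvr_K}$ are $r$-close.

Its \emph{tangent vector} is the $\bar F$-linear map $\tau\colon T_K^*\to\gr^r\Omega_\xi$ given by Lemma \ref{lemtangent}. It is determined by (\ref{eqtau}), and we extend it to a map $\gr^{-r}C\otimes T_K^*\to\kappa$.

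For an extension $\tilde\eta\colon C\to\hO_{\xi'}$ of $\eta$, the \emph{monodromy} $\rho\colon G_\Omega\to G_K$ is defined by $\gamma\circ\tilde\eta=\tilde\eta\circ\rho(\gamma)$. As $\tilde\eta$ varies, $\rho$ runs through its conjugates under $G_K$.
\end{defn}

In characteristic $p$, an $r$-deformation is just an embedding $\eta\colon K\to\Omega$ that is congruent on $\dvr_K$ to the inclusion modulo $\fm^r$. Its tangent vector is $da\mapsto\eta(a)-a$.

\begin{prop}\label{propmono}
Let $(\Omega,\xi',\eta)$ be an $r$-deformation of $K$ with tangent vector $\tau$.
\begin{enumerate}
\item We have $\rho(G_\Omega)\subset G_K^r$.
\item Let $G$ be a finite quotient of $G_K$ with $G^{r+}=1$. For a suitable $\tilde\eta$, the following holds for every $\chi\in\Hom(G^r,\BF_p)$. The character $\chi\circ\rho$ is the unramified character $\gamma\mapsto\gamma\alpha-\alpha$, where $\alpha\in\bar\kappa$ satisfies
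\[
\alpha^p-\alpha=-\tau(\cform(\chi)).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $G=\Gal(L/K)$ be any finite quotient, and let $Z$, $A$ and $\fa$ be as in Subsection \ref{ssas}. Let $\lambda\colon L\to\hO_{\xi'}$ be an embedding extending $\eta$. For $z\in Z$, choose $w_z\in W_{\hO}$ with $\theta'(w_z)=\lambda(z)$. After changing $w_z$ by a multiple of $\xi'$, we may assume that $\bar w_z$ is a Teichm\"uller lift. Put $x=(\theta(w_z))_z$.

Let $h\colon A\to\dvr_{\hO_\xi}$ be the evaluation at $x$, and let $h'$ be the composition of $A\to\dvr_L$ with $\lambda$. They are $r$-close, as one checks on $\dvr_K$ and on the variables. Let $\tau_A$ be the map of Lemma \ref{lemtangent} for this pair. It induces $\tau$ on $T_K^*$. For $g\in\fa$ we may take $w=0$, and we get
\begin{equation}\label{eqgx}
g(x)\in\fm^r,\qquad\tau_A(\td g)=-g(x).
\end{equation}
In particular $x$ is a point of $X_C^r$ with values in $\hO_\xi$.

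Another choice of $w_z$ differs by $\xi'w$ with $\bar w=0$, and so changes $x$ only modulo $\fm^{r+}$. The closed polydisc $x+(\fm^r)^Z$ is contained in $X^r$. A function bounded by $1$ on this polydisc has constant reduction on $x+(\fm^{r+})^Z$. Hence the reduction $\bar x(\lambda)\in\bar X^r(\bar\kappa)$ of $x$ depends only on $\lambda$. For $\sigma\in G$ and $\gamma\in G_\Omega$, the families $(w_{\sigma z})_z$ and $(\gamma w_z)_z$ are admissible choices for $\lambda\sigma$ and $\gamma\lambda$. Therefore
\[
\bar x(\lambda\sigma)=\bar x(\lambda)\sigma,\qquad\bar x(\gamma\lambda)=\gamma\bar x(\lambda).
\]

Since $G$ acts transitively on the components, we can choose $\lambda$ with $\bar x(\lambda)\in\bar X^{r\circ}$. Let $\tilde\eta$ extend $\lambda$. Then
\begin{equation}\label{eqequiv}
\gamma\bar x(\lambda)=\bar x(\lambda)\rho(\gamma).
\end{equation}
The left side lies in $\bar X^{r\circ}$, because $G_\Omega$ fixes $C\subset\Omega_\xi$. So the image of $\rho(\gamma)$ in $G$ stabilizes this component, and hence lies in $G^r$. As $G^r$ is normal and $G$ is arbitrary, this proves (i).

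For (ii), take $\zeta$, $g_l$ and $c_l$ as in Theorem \ref{thmsaito} (i), and put $\alpha=\zeta(\bar x(\lambda))$. By (\ref{eqequiv}), we have $\gamma\alpha-\alpha=\chi(\rho(\gamma))$. Since $\bar x(\lambda)\in\bar X^{r\circ}$, the map $A\to\bar\kappa$ induced by $h$ is the given map to $\bar F$. So (\ref{eqgx}) yields
\[
\alpha^p-\alpha=\sum_lc_lg_l(x)=-\sum_lc_l\tau_A(\td g_l)=-\tau(\cform(\chi)).\qedhere
\]
\end{proof}

\subsection{Calculation of tangent vectors}

From now on $K$ has characteristic $0$, and we use the notation of Subsection \ref{ssnorm}. By the Leibniz rule, $\td p$ is a multiple of $\td x_0$. Hence the elements
\[
\omega_i=\td x_i-\bar x_i^{1/q}\,\td p\qquad(i\in I)
\]
form a basis of $T_K^*$, with $\omega_0=\td x_0$. Let $r>1$ be rational and put $R=\psi(r)$.

For an embedding $j\colon K^\flat\to\Omega$ into a perfect valued field, we extend $j$ to $\Omega_0$ and put $\iota_j=W(j)\circ\iota$. Then $\iota_j(u_i)=\{j(u_i)\}$, and $\xi_j=\iota_j(E)$ is primitive. The map $\iota_j$ induces an embedding $\eta_j\colon K\to\Omega_{\xi_j}$.

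\begin{prop}\label{proptransfer}
Let $j\colon K^\flat\to\Omega$ be an $R$-deformation of $K^\flat$ with monodromy $\rho\colon G_\Omega\to H$. Then $(\Omega,\xi_j,\eta_j)$ is an $r$-deformation of $K$. Its monodromy is the composition of $\rho$ with $H\subset G_K$, and its tangent vector is given by
\[
\tau(\omega_i)=D_r(j(u_i)-u_i).
\]
\end{prop}

\begin{proof}
Modulo $p$, the homomorphisms $\theta\circ\iota_j$ and $\pr=\theta\circ\iota$ are given by $j$ and by the inclusion. So they are congruent modulo $\fm^1$. By Lemma \ref{lemiter} (ii), the difference $\theta(\iota_j(u_i))-x_i$ lies in $\fm^r$ and has class $D_r(j(u_i)-u_i)$. Lemma \ref{lemlift} (ii) now gives $\theta\circ\iota_j\equiv\pr\bmod\fm^r$. In particular $\theta(\xi_j)\in\fm^r$, and we have an $r$-deformation.

For $w=\iota_j(u_i)$ we have $\bar w=\{\bar x_i\}$. So the formula for $\tau$ follows from (\ref{eqbrace}) and (\ref{eqtau}). Finally, an extension $C^\flat\to\hO$ of $j$ induces an extension $C\to\hO_{\xi_j}$ of $\eta_j$, compatibly with the Galois actions. This proves the assertion on the monodromy.
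\end{proof}

We apply this to the \emph{generic} $R$-deformation of $K^\flat$. Let $\Omega$ be the completed perfection of $C^\flat(T_i;\,i\in I)$ for the Gauss valuation. Its residue field $\kappa$ is the perfection of $\bar F(T_i;\,i\in I)$. Fix $\varpi\in C^\flat$ of order $R$. By Lemma \ref{lemlift} (ii), there is an $R$-deformation $j$ with
\[
j(u_i)=u_i+\varpi T_i.
\]
Let $\rho_R$ be its monodromy. It takes values in $H^R\cap G_K^r$, by Propositions \ref{propmono} (i) and \ref{proptransfer}.

For a finitely supported family $b=(b_i)$ in $\gr^{-R}C^\flat$, let $\langle b\rangle$ be the unramified character of $G_\Omega$ defined by the equation $\alpha^p-\alpha=-\sum_ib_i\varpi T_i$ over $\kappa$. The additive map $b\mapsto\langle b\rangle$ is injective. Indeed, a solution $\alpha\in\kappa$ is separable over $\bar F(T_i;\,i\in I)$, so it lies in this field, and then $\alpha^p-\alpha$ cannot have degree $1$ in any $T_i$.

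With $k=k(r)$, we define $D_r^*\colon\gr^{-r}C\to\gr^{-R}C^\flat$ by
\[
D_r^*(a)=
\begin{cases}
(\bp^ka)^{q^k}&(r\notin\Sigma),\\
(\bp^ka)^{q^k}+(\bp^{k+1}a)^{q^{k+1}}&(r\in\Sigma).
\end{cases}
\]
For $a\ne0$ we have
\begin{equation}\label{eqkernel}
D_r^*(a)=0\quad\text{if and only if}\quad r\in\Sigma\ \text{ and }\ a^{q-1}=-\bp^{k-q(k+1)}.
\end{equation}

\begin{prop}\label{propgeneric}
\begin{enumerate}
\item Let $G$ be a finite quotient of $H$ with $G^{R+}=1$. Some $H$-conjugate $\rho$ of $\rho_R$ satisfies $\chi\circ\rho=\langle(b_i)\rangle$ for every $\chi\in\Hom(G^R,\BF_p)$, where $\cform(\chi)=\sum b_i\,du_i$.
\item Let $G$ be a finite quotient of $G_K$ with $G^{r+}=1$. Some $G_K$-conjugate $\rho$ of $\rho_R$ satisfies $\chi\circ\rho=\langle(D_r^*a_i)\rangle$ for every $\chi\in\Hom(G^r,\BF_p)$, where $\cform(\chi)=\sum a_i\omega_i$.
\end{enumerate}
\end{prop}

\begin{proof}
Assertion (i) is Proposition \ref{propmono} (ii) for $K^\flat$. In (ii), Proposition \ref{proptransfer} gives $\tau(\cform(\chi))=\sum a_iD_r(\varpi T_i)$. An element of $\kappa$ and its $q$-th power define the same Artin-Schreier character. So we may replace this sum by $\sum D_r^*(a_i)\varpi T_i$, and Proposition \ref{propmono} (ii) for $K$ applies.
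\end{proof}

\begin{cor}\label{corgenerate}
\begin{enumerate}
\item The group $H^R$ is the smallest closed normal subgroup of $H$ containing the images of the monodromies of all $R$-deformations of $K^\flat$.
\item The group $G_K^r$ is the smallest closed normal subgroup of $G_K$ containing the images of the monodromies of all $r$-deformations of $K$.
\end{enumerate}
\end{cor}

\begin{proof}
(ii) Let $N$ be the subgroup in question. We have $N\subset G_K^r$ by Proposition \ref{propmono} (i). Suppose that a finite quotient $G$ of $G_K/N$ has $G^r\ne1$, and let $r'\ge r$ be its largest break.

The statement does not involve $q$. The sets $\Sigma\subset e/(q-1)+e\BZ$ attached to distinct $q$ are disjoint, so we may choose $q$ with $r'\notin\Sigma$. Take a non-zero $\chi\in\Hom(G^{r'},\BF_p)$. Then $\cform(\chi)\ne0$. By (\ref{eqkernel}) and Proposition \ref{propgeneric} (ii), some $r'$-deformation has non-trivial monodromy in $G$. It is also an $r$-deformation, which is a contradiction.

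(i) The same argument applies with Proposition \ref{propgeneric} (i), and no choice of $q$ is needed.
\end{proof}

\section{Comparison of ramification filtrations}\label{seccomp}

\subsection{Absolute Galois groups}

\begin{prop}\label{propcap}
We have $H^{\psi(r)}=H\cap G_K^r$ for every $r\in\BQ_{>0}$.
\end{prop}

\begin{proof}
By (\ref{eqtame}), we may assume $r>1$. Put $R=\psi(r)$. By Propositions \ref{proptransfer} and \ref{propmono} (i), the monodromy of every $R$-deformation of $K^\flat$ takes values in $H\cap G_K^r$. Hence $H^R\subset H\cap G_K^r$ by Corollary \ref{corgenerate} (i).

For the converse, let $L\subset C^\flat$ be a finite Galois extension of $K^\flat$ fixed by $H^R$. We must show that $H\cap G_K^r$ fixes $L$. Let $X^R$ be the affinoid attached to $L/K^\flat$ in Subsection \ref{ssas}.

Let $P$ be an algebraically closed valued field of characteristic $p$. For an embedding $j\colon K^\flat\to P$, the subdomain $X^R\otimes_jP$ of the polydisc depends only on $j|_{\dvr_{K^\flat}}$ modulo $\fm^R$. For embeddings $\mu_1,\mu_2\colon L\to P$, we write $\mu_1\sim\mu_2$ if they are congruent modulo $\fm^R$ on $\dvr_{K^\flat}$ and give points in the same connected component of this common subdomain.

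This is an equivalence relation. It is preserved and reflected by embeddings $P\to P'$ of algebraically closed valued fields, since these do not change connected components. As $\Gal(L/K^\flat)^R=1$, the map (\ref{eqpizero}) is bijective. So we have:
\begin{quote}
$(*)$\quad If $\mu\colon L\to P$ and $j'\colon K^\flat\to P$ are congruent modulo $\fm^R$ on $\dvr_{K^\flat}$, then $j'$ has exactly one extension $\mu'$ to $L$ with $\mu'\sim\mu$.
\end{quote}

Recall that $G_K$ acts on $C^\flat$. Let $N$ be the set of $\sigma\in G_K$ such that $\sigma|_L$ is equivalent to the inclusion $L\subset C^\flat$. It is a subgroup, by the invariance of $\sim$. It is closed, because the action is continuous and the set of $C^\flat$-points of a component is closed. By $(*)$, the group $H\cap N$ fixes $L$. It remains to show that $G_K^r\subset N$. By Corollary \ref{corgenerate} (ii), applied to the intersection of the conjugates of $N$, it suffices to show that $\rho(G_\Omega)\subset N$ for every $r$-deformation $(\Omega,\xi',\eta)$ of $K$ and every $\tilde\eta$.

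Let $\mu\colon C^\flat\to\hO$ be the tilt of $\tilde\eta$, so that $\gamma\mu=\mu\rho(\gamma)$ for $\gamma\in G_\Omega$. Put $j=\mu|_{K^\flat}$. We have $\theta'\circ\iota_j=\eta\circ\pr$, and hence
\begin{equation}\label{eqclose}
\theta\circ\iota_j\equiv\pr\mod\fm^r.
\end{equation}
Reducing modulo $p$, we see that $j$ is congruent to the inclusion modulo $\fm^1$ on $\dvr_{K^\flat}$.

By (\ref{eqclose}) and Lemma \ref{lemiter} (iii) for $(\hO,\xi)$, there are $y_i\equiv j(u_i)\bmod\fm^R$ with $y_i^{(0)}=x_i$. The elements $y_i^{(n)}\in\hO_\xi$ are algebraic over $K$, so they lie in $C$. By Lemma \ref{lemiter} (i), we get $y_i\in C^\flat$. Lemma \ref{lemlift} (ii) gives an embedding $j'\colon K^\flat\to\hO$ with $j'(u_i)=y_i$ that is congruent to $j$ modulo $\fm^R$. It is then congruent to the inclusion modulo $\fm^1$. The existence statement of that lemma over $C^\flat$ and its uniqueness statement over $\hO$ show that $j'(K^\flat)\subset C^\flat$.

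Let $\mu'\sim\mu|_L$ be the extension of $j'$ given by $(*)$. It takes values in the algebraically closed field $C^\flat\subset\Omega$, so it is fixed by $G_\Omega$. For $\gamma\in G_\Omega$ we obtain
\[
\mu\rho(\gamma)|_L=\gamma\mu|_L\sim\gamma\mu'=\mu'\sim\mu|_L.
\]
Since $\mu$ reflects $\sim$, this means that $\rho(\gamma)\in N$.
\end{proof}

\begin{lem}\label{lemsurj}
Let $G$ be a finite quotient of $G_K$. Assume that, for every break $r>1$ of $G$ and every non-zero $\chi\in\Hom(G^r/G^{r+},\BF_p)$, some coefficient $a_i$ of $\cform(\chi)=\sum a_i\omega_i$ satisfies $D_r^*(a_i)\ne0$. Then $H\to G$ is surjective and maps $H^{\psi(r)}$ onto $G^r$ for every $r\in\BQ_{>0}$.
\end{lem}

\begin{proof}
By Proposition \ref{propcap}, the image of $H^{\psi(r)}$ lies in $G^r$. Let $r>1$ be a break. We apply Proposition \ref{propgeneric} (ii) to $G/G^{r+}$. It gives a conjugate of $\rho_{\psi(r)}$ on whose image no non-zero character of the $\BF_p$-vector space $G^r/G^{r+}$ vanishes. This conjugate maps onto $G^r/G^{r+}$, and by normality so does $\rho_{\psi(r)}$. Hence $H^{\psi(r)}\to G^r/G^{r+}$ is surjective.

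Descending induction on the breaks proves the assertion for all $r>1$. In particular $H^{1+}$ maps onto $G^{1+}$, and (\ref{eqtame}) gives the rest.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmnorm}]
Assertion (i) is Proposition \ref{propcap}. If $q-1$ does not divide $e\cdot\#G$, then $\Sigma$ does not meet $(\#G)^{-1}\BZ$, so it contains no break by Theorem \ref{thmsaito} (ii). The rest of (ii) follows from (\ref{eqkernel}) and Lemma \ref{lemsurj}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmsurj}]
Let $K'$ be the completion of $K(v^{1/p^\infty})$ for the Gauss valuation. It has ramification index $1$ over $K$, and its residue field $F'$ is separable over $F$. The family $(vx_i)_{i\in I}$ consists of a uniformizer of $K'$ and of lifts of a $p$-basis of $F'$. We apply the construction of Subsection \ref{ssnorm} to $K'$ with this family. This gives
\[
G_{F'((u))}\subset G_{K'}\to G_K,
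\]
with the same function $\psi$, and a basis $(\omega_i')$ of $T_{K'}^*$.

Let $L/K$ be a finite Galois extension with group $G$ and residue field $F_L$. Since $F_L\otimes_FF'$ is a field, $\dvr_L\otimes_{\dvr_K}\dvr_{K'}$ is a discrete valuation ring. So $LK'/K'$ has group $G$, with the same inertia subgroup. By Theorem \ref{thmsaito} (iii), it has the same ramification groups and characteristic forms. By compactness, it suffices to verify the hypothesis of Lemma \ref{lemsurj} for $LK'/K'$.

Let $\chi\ne0$ be as in that lemma, and write $\cform(\chi)=\sum c_i\td x_i$ with $c_i\in\gr^{-r}C$. Since $v$ is a $p$-th power, the Leibniz rule gives $\td(vx_i)=v\,\td x_i$. Thus $\omega_0'=v\,\td x_0$, and $\omega_i'$ differs from $v\,\td x_i$ by a multiple of $\td x_0$. The coefficient of $\omega_i'$ in $\cform(\chi)$ is therefore $c_i/v$ for $i\ne0$. If all these coefficients vanish, that of $\omega_0'$ is $c_0/v$.

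In either case some coefficient equals $c/v$ with $c\in\gr C$ non-zero. As $v$ is transcendental over $\bar F$, the element $(c/v)^{q-1}$ does not lie in $\gr C$. Hence $D_r^*(c/v)\ne0$ by (\ref{eqkernel}).
\end{proof}

\subsection{Characters}

The \emph{total dimension} $\dt(\chi)$ of $\chi\in H^1(K,\BQ/\BZ)$ is the least $r\ge1$ with $\chi(G_K^{r+})=0$. It is an integer by Theorem \ref{thmsaito} (ii). If $m=\dt(\chi)>1$, the restriction of $\chi$ to $G_K^m$ takes values in $p^{-1}\BZ/\BZ=\BF_p$, and we write $\cform(\chi)$ for its characteristic form. The same notation applies to $K^\flat$. In this subsection we assume that $q-1$ does not divide $e$.

\begin{thm}\label{thmchar}
\begin{enumerate}
\item The map $\chi\mapsto\chi^\flat$ is injective, and $\dt(\chi^\flat)=\psi(\dt(\chi))$.
\item Assume $m=\dt(\chi)>1$ and put $k=k(m)$. If $\cform(\chi)=\sum_ia_i\omega_i$, then
\[
\cform(\chi^\flat)=\sum_i(\bp^ka_i)^{q^k}du_i.
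\]
\end{enumerate}
\end{thm}

\begin{proof}
(i) The set $\Sigma$ contains no integer, while the breaks of the cyclic quotient $G=\chi(G_K)$ are integers. By Theorem \ref{thmnorm} (ii), we have $\chi^\flat(H)=\chi(G_K)$ and $\chi^\flat(H^{\psi(r)})=\chi(G_K^r)$ for all $r$. The assertion follows, since $\psi$ is an increasing bijection with $\psi(1)=1$.

(ii) Write $\cform(\chi^\flat)=\sum b_i\,du_i$. A character is invariant under conjugation. So the two parts of Proposition \ref{propgeneric} give
\[
\langle(b_i)\rangle=\chi\circ\rho_{\psi(m)}=\langle(D_m^*a_i)\rangle.
\]
Hence $b_i=D_m^*(a_i)$, which is the stated formula because $m\notin\Sigma$.
\end{proof}

Suppose that the $p$-part of $\chi^\flat$ is $\delta_s(y)$ with $y=(y_{s-1},\dots,y_0)\in\fil'_{\psi(m)}W_s(K^\flat)$. Then $\cform(\chi^\flat)$ is the class of $-\sum_ly_l^{p^l-1}dy_l$, with Yatagawa's correction term when $p=\psi(m)=2$ (\cite[Proposition 1.17]{ya}, \cite[Corollary 3.3]{sa2}). So Theorem \ref{thmchar} (ii) computes $\cform(\chi)$ from the Witt vector $y$.

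\begin{cor}\label{corlog}
Let $\sw(\chi)$ be the Swan conductor of $\chi$, defined by Abbes-Saito's logarithmic filtration, and let $n\ge0$ be an integer. Then $\sw(\chi)\le n$ if and only if $\chi^\flat\in\fil_{\psi(n+1)-1}H^1(K^\flat,\BQ/\BZ)$.
\end{cor}

\begin{proof}
The logarithmic filtration of $K^\flat$ is dual to Brylinski-Kato's filtration (\cite[Th\'eor\`eme 9.11]{as2}, \cite[Theorem 1.3]{ks}). So the second condition means $\sw(\chi^\flat)<\psi(n+1)$. Put $m=\dt(\chi)$. If $m=1$, both Swan conductors vanish.

Assume $m>1$. We use the following result of \cite[\S4]{oo}, valid in either characteristic. A wild character has $\sw=\dt-1$ if its characteristic form is a multiple of $\td\pi$ for a uniformizer $\pi$, and $\sw=\dt$ otherwise. By Theorem \ref{thmchar}, the pair $(\sw(\chi),\sw(\chi^\flat))$ is therefore $(m-1,\psi(m)-1)$ or $(m,\psi(m))$. In both cases $\sw(\chi)\le n$ is equivalent to $\sw(\chi^\flat)<\psi(n+1)$.
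\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
In characteristic $p$ the assertion is \cite[Theorem 0.1]{ya}. Assume that $K$ has characteristic $0$. By that theorem for $K^\flat$, condition (i) means $\dt(\chi^\flat)\le\psi(m)$. By Theorem \ref{thmchar} (i), this is equivalent to $\dt(\chi)\le m$, which is (ii). Condition (iii) means $\dt(\chi)\le r$. Since $\dt(\chi)$ is an integer, it is equivalent to (ii).
\end{proof}

\end{document}
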